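\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Prob}{{\rm Prob}}
\begin{document}

\begin{titlepage}
\vspace*{1.5cm}
\begin{center}
{\large \bf DEPINNING NEAR THE RANDOM-FIELD LIMIT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\begin{abstract}
We study the ground state of a directed polymer interacting with a columnar defect and a Gaussian random medium of Hurst index $H<1/2$, in any number of transversal dimensions. Close to the random-field value $H=1/2$, depinning takes place at strong defect coupling, where we control the renormalization group flow rigorously. The critical pinning strength equals the energy gain per unit length of the free polymer, and the localization length diverges with the exponent $\nu_\perp=3/(2-4H)$. Both statements are proved up to corrections that vanish faster than any power of $1-2H$. The results also describe inhomogeneous Kardar-Parisi-Zhang growth with correlated noise.
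\end{abstract}
\end{titlepage}

Elastic lines in disordered matter occur as domain walls in planar magnets, as flux lines in superconductors, and as the characteristics of growing surfaces \cite{review,KPZ}. The medium makes such a line rough. Over a length $n$ it wanders a distance $n^\zeta$, and its energy fluctuates by $n^\omega$. An attractive {\em columnar} defect opposes this wandering. If its strength $\rho$ exceeds a critical value $\rho_c$, it binds the line within a distance $\xi_\perp$. For $\rho_c>0$ one expects $\xi_\perp\sim(\rho-\rho_c)^{-\nu_\perp}$. The exponent $\nu_\perp$ belongs to a fixed point at which neither the disorder nor the defect is weak, and this makes it hard to calculate.

We consider the problem at zero temperature and with a discrete longitudinal coordinate $u$. The displacements $r_u$ are vectors in $d\ge1$ dimensions, and
\begin{equation}
{\cal H}=\sum_u\Big\{\tfrac12|r_u-r_{u-1}|^2-V_u(r_u)-\rho\,\Phi_u\Big\}.
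\label{H}
\end{equation}
Here $\rho\ge0$, and $\Phi_u$ equals $1$ at a {\em contact} $r_u=0$ and $0$ otherwise. The $V_u$ are independent centered Gaussian fields with
\begin{equation}
\overline{\big(V_u(r)-V_u(r')\big)^2}=|r-r'|^{2H},\qquad V_u(0)=0 .
\end{equation}
An overbar denotes the disorder average, and the second condition only fixes the zero of energy. For $d=1$ and $H=1/2$, this is the usual model of a domain wall in a random field. The bulk exponents are \cite{Medina,DEP}
\begin{equation}
\zeta=\frac{3}{4-2H},\qquad \omega=2\zeta-1=\frac12+\zeta H .
\end{equation}
Our large parameter is $K\equiv1/(1-\omega)=(2-H)/(1-2H)$.

Depinning from a column has a long history. Simulations, hierarchical lattices and scaling arguments for short-ranged disorder identified $d=1$ as the borderline dimension \cite{TL,BK}. Kinzelbach and L\"assig \cite{KL} derived a flow equation from the operator algebra of the pinning field. In terms of $\varepsilon=1-d\zeta-\omega$, it predicts a finite threshold for $\varepsilon<0$, with
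\begin{equation}
\nu_\perp=\zeta/y^*,\qquad y^*=-\varepsilon+O(\varepsilon^2).
\label{eps}
\end{equation}
The marginal case $\varepsilon=0$ was also treated in \cite{HN}. For solvable lattice models it has since been proved that the threshold then vanishes \cite{BSS} and that the transition has infinite order \cite{SSZ}; see \cite{AY} for weak disorder. Much less is known for $\varepsilon<0$. Unbinding from a {\em wall} is solvable in $d=1$ \cite{Kardar}, and a recent scaling relation connects $\nu_\perp$ with the decay of the contact probability \cite{MN}. For a column in a rough medium, however, we know of no controlled calculation of $y^*$ beyond the first order in (\ref{eps}).

In this letter we determine $y^*$ to {\em all} orders in a different small parameter, $1-\omega$. Let $P(s,t)$ be the maximum of $-{\cal H}$, summed over $s<u\le t$, among paths with $r_s=r_t=0$. Let $G(s,t)$ be the same quantity at $\rho=0$. Both are superadditive, and we define
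\begin{equation}
f=\lim_{n\to\infty}\frac{\overline{G(0,n)}}{n},\qquad
f+\Delta(\rho)=\lim_{n\to\infty}\frac{\overline{P(0,n)}}{n}.
\end{equation}
The binding energy $\Delta$ is convex and nondecreasing, with slope at most $1$. We put $\rho_c=\sup\{\rho:\Delta(\rho)=0\}$. For $\rho>\rho_c$ we put $\xi_\perp^2=\overline{|r_0|^2}$, evaluated in the ground state of the infinite system, which is constructed below.

Our result is the following. {\em For every $d\ge1$ there are $H_0<1/2$ and $c,C>0$ such that for $H_0\le H<1/2$, with $\eta=\exp(-cK^{3/2})$,}
\begin{equation}
cK\le f\le CK,\qquad f-\eta\le\rho_c\le f .
\label{R1}
\end{equation}
{\em Moreover, for $0<\rho-\rho_c\le1$,}
\begin{equation}
\Big(\frac{\rho-\rho_c}{16}\Big)^{1+\eta}\le\Delta\le\rho-\rho_c ,
\label{R2}
\end{equation}
\begin{equation}
c_H\,\Delta^{-\zeta K}\le\xi_\perp\le C_H\,\Delta^{-\zeta K}\log(2/\Delta),
\label{R3}
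\end{equation}
{\em where $c_H,C_H>0$ depend only on $d$ and $H$.} Hence all limit points of $\log\xi_\perp/|\log(\rho-\rho_c)|$ as $\rho\downarrow\rho_c$ lie between $\zeta K$ and $(1+\eta)\zeta K$. In this sense
\begin{equation}
\nu_\perp=\frac{3}{2-4H}\,\big(1+O(\eta)\big),\qquad
y^*=(1-\omega)\,\big(1-O(\eta)\big).
\label{nu}
\end{equation}
The leading term does not depend on $d$. As $H\to1/2$, the true $y^*$ tends to zero, whereas the first-order term of (\ref{eps}) tends to $d$.

The mechanism is simple. A free line gains energy on every length scale, and about $K$ octaves contribute comparably. A defect that competes with this sum must be stronger, by a factor of order $K$, than the fluctuations on any one scale. The line therefore leaves it very rarely, even at the transition. A similar picture underlies the $2+\epsilon$ expansion for the random-field Ising model \cite{BM}. It is also related to the first-order transition of renewal models with stretched exponential loop weights \cite{Lacoin}.

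Throughout the proof $1/4\le H<1/2$, so that $\omega\ge5/7$. Constants $c,C$ may change from line to line but depend only on $d$; their independence of $H$ is essential. Constants $c_H,C_H$ may also depend on $H$. Optimal paths exist and have all moments, because $\sup_r|V_u(r)|/(1+|r|)$ has all moments. They are almost surely unique, because the energy difference of two distinct paths has positive variance \cite{KP}. Besides the $L^p$ norms we use
\[
\|X\|_*=\sup_{p\ge2}\,p^{-2/3}\|X\|_p .
\]
Variables with $\|X\|_*\le1$ have three standard properties:
\begin{itemize}
\item[(a)] $\Prob(|X|>x)\le C\exp(-cx^{3/2})$.
\item[(b)] The maximum of $N$ of them has norm at most $C\log 2N$.
\item[(c)] The sum of $N$ independent centered ones has norm at most $C\sqrt N$.
\end{itemize}
The last follows from $\log\overline{e^{\lambda X}}\le C(\lambda^2+|\lambda|^3)$.

We begin with the unperturbed system. For an interval $I$ of even length $n$ with halves $I'$ and $I''$, define the {\em gluing energy}
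\[
\Gamma(I)=G(I)-G(I')-G(I'')\ge0 .
\]
It is the gain from releasing the path at the midpoint. We shall show that
\begin{equation}
\overline{\Gamma(I)}\ge c_0\,n^\omega,\qquad
\|\Gamma(I)\|_*\le Cn^\omega,\qquad
\|r_u\|_*\le Cn^\zeta ,
\label{input}
\end{equation}
where $c_0>0$ depends only on $d$, and $r$ is the optimal path on any interval of length $n$. The method, tilt symmetry combined with Gaussian concentration, is that of \cite{DEHP,DEP}. Energy gains per octave were studied at $H=1/2$ in \cite{OPW}. We give the argument in full because we need uniformity in $H$.

Take $I=[0,n]$ and $m=\lfloor n/2\rfloor$, and attach a spring of stiffness $\mu\ge0$ at $m$. For paths vanishing at $0$ and $n$, put
\[
(a,r)=\sum_u(a_u-a_{u-1})\cdot(r_u-r_{u-1})+\mu\,a_m\cdot r_m ,
\]
\[
F_a=\max_r\Big\{-\tfrac12(r,r)+(a,r)+\sum_uV_u(r_u)\Big\}.
\]
Let $r$ now denote the maximizer of $F_0$, and let $h_p=\max_u\|r_u\|_p$. The tilted fields $V_u(\,\cdot+a_u)-V_u(a_u)$ have the same law as the $V_u$. Completing the square therefore shows that the maximizer of $F_a$ is distributed as $r+a$. If $a$ vanishes outside a set $A$ of times, it also shows that the averages of $F_a$ and $F_0$ over $\{V_u:u\in A\}$ differ by exactly $\frac12(a,a)$.

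A locally Lipschitz function $F$ of independent standard Gaussian variables obeys $\|F-\overline F\|_p\le C\sqrt p\,\|\nabla F\|_p$ for $p\ge2$ \cite{Pisier}. We apply this to the disorder in $A$, with the rest held fixed. The squared gradient of $F_0$ is $\sum_{u\in A}|r_u|^{2H}$, and likewise for $F_{\pm a}$. Since $\pm(a,r)\le F_{\pm a}-F_0$, we obtain
\begin{equation}
\|(a,r)\|_p\le(a,a)+C\sqrt{p|A|}\,\big(h_p+\max_u|a_u|\big)^H .
\label{tilt}
\end{equation}

First choose $a$ such that $(a,r)=\lambda\,e\cdot r_u$, where $e$ is a coordinate vector. Then $\max|a|\le\lambda n/4$ and $(a,a)\le\lambda^2n/4$ for every $\mu$. Take $\lambda=2h_p/(dn)$ and sum (\ref{tilt}) over the $d$ directions. This gives $h_p\le h_p/2+C\sqrt p\,n^{3/2}h_p^{H-1}$. Consequently
\begin{equation}
h_p\le Cp^{1/3}n^\zeta,\qquad
\big\|G(I)-\overline{G(I)}\big\|_p\le C\sqrt{pn}\,h_p^H\le Cp^{2/3}n^\omega ,
\label{height}
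\end{equation}
where the first bound is uniform in $\mu$. This proves the third claim of (\ref{input}) and bounds the fluctuations of $\Gamma$.

To bound the mean of $\Gamma$, let $n=2m$ and increase $\mu$ from $0$ to $\infty$. Then $F_0$ decreases from $G(I)$ to $G(I')+G(I'')$ at the rate $\frac12|r_m|^2$. By (\ref{height}), the range $\mu\le1/n$ contributes at most $Cn^{2\zeta-1}=Cn^\omega$ on average.

For $1\le x\equiv\mu n\le n^4$, we use (\ref{tilt}) with $a$ a tent along $e$, centered at $m$. Its height is $\alpha=n^\zeta x^{-9/16}$ and its half-width is $\tau=\lceil mx^{-1/4}\rceil$. Then
\[
(a,r)=\alpha\,e\cdot\big[(\mu+2/\tau)\,r_m-(r_{m-\tau}+r_{m+\tau})/\tau\big],
\qquad (a,a)=\alpha^2(\mu+2/\tau),
\]
and therefore
\[
\|e\cdot r_m\|_2\le\alpha+\frac{C\sqrt\tau\,n^{\zeta H}}{\mu\alpha}+\frac{Cn^\zeta}{\mu\tau}
\le Cn^\zeta x^{-9/16}.
\]
The square of this bound is integrable in $x$, so this range also contributes at most $Cn^\omega$. At $\mu=n^3$ we simply move $r_m$ to the origin. The loss is at most
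\[
\sup_y\big[V_m(y)-\tfrac14|y|^2\big]+|r_{m-1}+r_{m+1}|^2/n^3 ,
\]
whose mean is bounded. This completes the second claim of (\ref{input}).

For the first claim, constrain the path to $r_m=ye$, where $y=\theta n^\zeta$ and $0<\theta<1$. Let $a$ be the tent of height $ye$ over $I$, and let $\phi$ be the optimal path with $\phi_m=0$. By tilting, the constrained maximizer is distributed as $\phi+a$. Its value is $G(I')+G(I'')+X-y^2/m$, where $\overline X=0$ and, by (\ref{height}), $\|X\|_2\le Cn^\omega$. Thus
\begin{equation}
\Gamma\ge(X-2\theta^2n^\omega)_+ .
\label{GX}
\end{equation}

We bound $X$ from below by its response to a shift of the disorder. A smooth compactly supported function $W$ with $W(0)=0$ is an admissible (Cameron--Martin) shift of $V_u$. Its squared norm is a bounded multiple of $\int|\hat W(q)|^2|q|^{d+2H}{\rm d}q$. Take $W(r)=\ell\chi(r/\ell)$, where $\chi$ is a fixed such function with $\chi(r)=e\cdot r$ for $|r|\le2$, and $\ell=Bn^\zeta$. Let $Z$ be the Gaussian variable conjugate to shifting all $V_u$ in $I$ by $W$, so that $\overline{Z^2}\le Cn\ell^{2-2H}$. Gaussian integration by parts gives
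\[
\overline{XZ}=\sum_u\overline{W(\phi_u+a_u)-W(\phi_u)}
\ge\sum_u|a_u|\,\big[1-C\,\Prob(|\phi_u|>\ell)\big]\ge\frac{yn}{4},
\]
if $B$ is a sufficiently large constant. For $Z_1=Z/\|Z\|_2$ this reads $\overline{XZ_1}\ge c\theta n^\omega$. By the Schwarz inequality, the event $|Z_1|>\theta^{-1/2}$ contributes only $o(\theta)\,n^\omega$ as $\theta\to0$. Hence $\overline{X_+}=\frac12\overline{|X|}\ge c\theta^{3/2}n^\omega$ for small $\theta$. Inserting this into (\ref{GX}) and fixing $\theta$ completes the proof of (\ref{input}).

We also need to cut paths at arbitrary times. For an interval $J$ of length $2^k$, let $Q(J)$ be the sum, over $1\le i\le k$, of the largest $\Gamma(I)$ among the dyadic subintervals $I\subset J$ of length $2^i$. With the convention $G(s,s)=P(s,s)=0$, we have for all $s\le u\le t$ in $J$
\begin{equation}
G(s,t)-G(s,u)-G(u,t)\le3Q(J),\qquad \|Q(J)\|_*\le C\,2^{k\omega}.
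\label{Q}
\end{equation}
The second bound follows from (\ref{input}) and property (b). For the first, let $S(s,t)$ be the sum of $\Gamma(I)$ over the dyadic $I\subset[s,t]$. Since $G$ vanishes on unit intervals, $G=S$ on dyadic intervals, and superadditivity gives $G\ge S$ in general. Superadditivity applied to $[s,t]$ and the two remaining pieces of $J$ then gives $G(s,t)\le S(s,t)+2Q$. Indeed, the only additional terms come from dyadic intervals with $s$ or $t$ in their interior. In the same way, $S(s,t)\le S(s,u)+S(u,t)+Q$.

Now we switch on the defect. Splitting a path at its contacts shows that
\[
P(s,t)=\max_{s=t_0<\dots<t_l=t}\ \sum_{i=1}^l\big[G(t_{i-1},t_i)+\rho\big].
\]
We call $[s,t]$ {\em loose} if $t-s\ge2$ and $P(s,t)=G(s,t)+\rho$. It has {\em order} $k\ge0$ if $2^{k+1}\le t-s<2^{k+2}$. Every excursion of an optimal path away from the defect spans a loose interval. Looseness depends only on the disorder inside the interval.

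Define $\Gamma_\rho(I)=P(I)-P(I')-P(I'')\ge0$. It vanishes unless the midpoint of $I$ lies inside an excursion. In that case we can insert a contact there, and (\ref{Q}) gives $\Gamma_\rho(I)\le3Q(J)$ for any interval $J$ of length a power of two that contains the excursion. In particular, $\|\Gamma_\rho(I)\|_*\le C|I|^\omega$, uniformly in $\rho$.

Let $g_k$ and $\gamma_k$ be the averages of $\Gamma$ and $\Gamma_\rho$ for $|I|=2^k$. Then
\begin{equation}
f=\sum_{k\ge1}2^{-k}g_k,\qquad f+\Delta=\rho+\sum_{k\ge1}2^{-k}\gamma_k .
\label{sums}
\end{equation}
With (\ref{input}), the first identity yields $cK\le f\le CK$. As the {\em renormalized coupling} we take the energetic advantage due to the defect, in units of the bulk fluctuations:
\[
M_k=2^{-k\omega}\;\overline{P(0,2^k)-G(0,2^k)}\ \ge0,\qquad M_0=\rho .
\]
It obeys the exact recursion
\begin{equation}
M_{k+1}=2^{1/K}M_k+2^{-(k+1)\omega}\,(\gamma_{k+1}-g_{k+1}).
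\label{flow}
\end{equation}

A large coupling suppresses loose intervals. For $|I|=2^k$, the difference $P(I)-G(I)$ equals $\rho2^k$ plus the sum of $\Gamma_\rho-\Gamma$ over all dyadic subintervals. The $2^{k-i}$ terms of length $2^i$ are independent. Since $\omega\ge5/7$, property (c) gives
\begin{equation}
\big\|P(I)-G(I)-2^{k\omega}M_k\big\|_*\le C\sum_{i\le k}2^{(k-i)/2}\,2^{i\omega}\le C\,2^{k\omega}.
\label{conc}
\end{equation}

Fix a set of at most $2^k$ consecutive times, and suppose that a loose interval $[s,t]$ of order $k$ meets it. Then $[s,t]$ lies in a fixed interval $J$ of length $2^{k+4}$. It strictly contains one of the sixteen dyadic subintervals $I=[s',t']$ of $J$ of length $2^k$. At least one of $[s,s']$ and $[t',t]$ has positive length, so
\[
G(s,t)+\rho=P(s,t)\ge G(s,s')+P(I)+G(t',t)+\rho .
\]
Using (\ref{Q}) twice, we find $P(I)-G(I)\le6Q(J)$. By (\ref{Q}), (\ref{conc}) and property (a), the probability that such a loose interval exists is at most
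\begin{equation}
p_k\equiv C\exp\big(-cM_k^{3/2}\big).
\label{pk}
\end{equation}
Summing over the order of the excursion that covers the midpoint, and using the Schwarz inequality, we obtain
\begin{equation}
\gamma_{k+1}\le C\sum_{i\le k}2^{i\omega}\,p_i^{1/2}.
\label{gamma}
\end{equation}

These estimates determine the flow. Equation (\ref{flow}) implies $M_{k+1}\le2M_k+C$, and hence $M_{k-l}\ge2^{-l}M_k-C$. By (\ref{pk}) and (\ref{gamma}), there is therefore a constant $M^*$, depending only on $d$, such that $M_k\ge M^*$ implies $\gamma_{k+1}\le\frac12c_0\,2^{(k+1)\omega}$. Since $2^{1/K}\le1+1/K$, we get
\[
M_{k+1}\le M_k+\frac{M_k}{K}-\frac{c_0}{2}\qquad\mbox{if }M_k\ge M^* .
\]
If instead $M_k<M^*$, then $M_{k+1}\le2M^*+C$. From now on $K$ is sufficiently large. It follows that the coupling can never leave the range $[0,c_0K/2]$ once it has entered it. In that case $\Delta=\lim2^{-k/K}M_k=0$. Thus
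\begin{equation}
\rho>\rho_c\quad\Longrightarrow\quad M_k>c_0K/2\quad\mbox{for all }k\ge0 .
\label{strong}
\end{equation}
This is the central estimate. In the whole localized phase, however close to the transition, the defect is strong on {\em every} scale.

The critical strength follows at once. For $\rho>\rho_c$, eqns.\ (\ref{pk}), (\ref{gamma}) and (\ref{strong}) give $\sum_k2^{-k}\gamma_k\le CK\exp(-cK^{3/2})$. Then (\ref{sums}) implies $\rho\ge f-\eta$. Conversely, (\ref{sums}) shows that $\Delta>0$ for $\rho>f$. This proves (\ref{R1}).

Next let $0<\rho-\rho_c\le1$, so that $0<\Delta\le1$. Define the longitudinal scale
\[
\xi=\Delta^{-K}.
\]
Summing (\ref{flow}) from $k$ to infinity and dropping the $g_i$ gives $M_k\ge\Delta\,2^{k/K}-CK$. Together with (\ref{strong}), this yields $M_k\ge c\,[K+(2^k/\xi)^{1/K}]$. Hence
\begin{equation}
p_k\le p\,\exp\big[-c\,(2^k/\xi)^{1/K}\big],\qquad p\equiv C\exp(-cK^{3/2}).
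\label{tail}
\end{equation}

Call a time {\em anchored} if it lies in the interior of no loose interval, and let $\sigma$ be the probability of this event. An anchored time is a contact of the optimal path on every interval that contains it. Keeping this path fixed while $\rho$ increases shows that the right derivative of $\Delta$ is at least $\sigma$. We bound $\sigma$ by a block construction of the kind used in fractal percolation \cite{CCD}.

Put $j=\lfloor1/(32p)\rfloor\ge9$. For each $n\ge0$, partition the integers into nested {\em $n$-blocks} of $2^{nj}$ consecutive times. An $n$-block is {\em spoiled} if it meets a loose interval of order $k$ with $nj\le k<(n+1)j$. This has probability at most $jp\le1/32$. All $0$-blocks are {\em good}. An $(n+1)$-block is good if at least a quarter of its $2^j$ sub-blocks are good and not spoiled.

By induction, each block is good with probability at least $3/4$. Indeed, the goodness of an $n$-block depends only on the disorder within two block lengths of it. It is therefore independent of that of all but nine $n$-blocks. By Chebyshev's inequality, the probability that at least half the sub-blocks fail to be good is at most $36\cdot2^{-j}\le1/8$. By Markov's inequality, the probability that at least a quarter are spoiled is at most $1/8$. If neither event occurs, the block is good.

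In a good $n$-block, at least a fraction $4^{-n}$ of the times meets no loose interval of order below $nj$. Take the smallest $n$ with $2^{nj}\ge\xi$. By (\ref{tail}), the block meets a loose interval of order $nj$ or higher with probability at most $CKp\le1/4$. Therefore
\begin{equation}
\frac{{\rm d}\Delta}{{\rm d}\rho}\ \ge\ \sigma\ \ge\ \frac12\,4^{-n}\ \ge\ \frac18\,\xi^{-2/j}=\frac18\,\Delta^{\kappa},
\qquad\kappa=\frac{2K}{j}.
\label{contact}
\end{equation}
For large $K$ we have $\kappa\le\frac12\exp(-cK^{3/2})$. Integrating from $\rho_c$ gives $\Delta^{1-\kappa}\ge(\rho-\rho_c)/16$, which is the lower bound in (\ref{R2}). The upper bound holds because the slope of $\Delta$ is at most $1$.

We turn to the localization length. Since $\sigma>0$, ergodicity shows that the anchored times extend to infinity in both directions. Joining the optimal paths between successive anchored times defines the stationary ground state of the infinite system. On any fixed window, it agrees with the optimal path on every sufficiently long surrounding interval.

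If $r_0\ne0$, then $r_0$ lies on the $\rho=0$ optimal path of a loose interval, of order $k$ say. At most $2^{2k+4}$ intervals of this order contain the origin. By (\ref{input}) and property (b), the largest of their displacements at time $0$ has $L^4$ norm at most $C(k+1)2^{k\zeta}$. The Schwarz inequality and (\ref{tail}) then give
\[
\xi_\perp^2\le C\sum_{k\ge0}(k+1)^2\,2^{2k\zeta}\,p_k^{1/2}\le C_H\,\xi^{2\zeta}\log^2(2\xi).
\]
This is the upper bound in (\ref{R3}).

For the lower bound, we show that a disorder fluctuation of bounded cost pulls the line out to a distance $\xi^\zeta$. Let $n$ be the power of two with $4\xi\le n<8\xi$. Choose $\ell=Bn^\zeta$ so that the free optimal path on $[0,n]$ satisfies $\Prob(|r_u|>\ell)\le1/2$. Let $W(r)=\chi(|r|/\ell)$, where now $\chi$ is smooth, takes values in $[0,1]$, equals $1$ on $[3,9]$ and vanishes outside $[1,10]$. Shift $V_u$ by $\lambda W$ for $0<u<n$, with $\lambda>0$, and mark shifted quantities by a tilde.

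Let $a$ be a tent of height $8\ell$ over $[0,n]$. As a trial path, take $a$ plus the free optimal path in the fields tilted by $a$. The latter path has mean zero by reflection symmetry, so the average cost of the tent is at most $Cn^\omega$. At each time in the middle half of $[0,n]$, the trial path has $W=1$ with probability at least $1/2$. Also $\overline{G(0,n)}\ge fn-CKn^\omega$ by (\ref{input}). Thus
\begin{equation}
\overline{\widetilde G(0,n)}\ge fn+\lambda n/4-C_Hn^\omega .
\label{trial}
\end{equation}

Let $N$ be a large power of two. By (\ref{gamma}) and (\ref{tail}), $\sup_k\gamma_k\le C_H\xi^\omega$. Hence $\overline{P(0,N)}\ge(f+\Delta)N-C_Hn^\omega$. Superadditivity gives $\overline{P(-N,n+N)}\le(f+\Delta)(n+2N)$. The optimal path $\tilde r$ on $[-N,n+N]$ in the shifted medium obeys
\begin{align*}
\lambda\sum_{0<u<n}W(\tilde r_u)&\ge\widetilde P(-N,n+N)-P(-N,n+N)\\
&\ge P(-N,0)+\widetilde G(0,n)+P(n,n+N)-P(-N,n+N).
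\end{align*}
By (\ref{trial}) and $\Delta\,n\le8n^\omega$, the average of the right side is at least $\lambda n/4-C_Hn^\omega$. With $\lambda=8C_Hn^{\omega-1}$, the average of $n^{-1}\sum_uW(\tilde r_u)$ is therefore at least $1/8$.

The squared norm of this shift is at most $C\lambda^2n\,\ell^{-2H}$. It is bounded independently of $n$, because $\omega=1/2+\zeta H$. So the density of the shifted disorder law with respect to the original one has a bounded second moment. By the Schwarz inequality, the average of $n^{-1}\sum_uW(r_u)$ in the {\em original} medium is at least $c_H$. Letting $N\to\infty$ and using stationarity, we find $\Prob(|r_0|\ge\ell)\ge c_H$. This gives the lower bound in (\ref{R3}) and completes the proof.

The result can be restated for a growing surface. The largest value $h(r,t)$ of $-{\cal H}$ among paths from the origin to $(r,t)$ satisfies
\[
h(r,t)=\max_{r'}\Big\{h(r',t-1)-\tfrac12|r-r'|^2\Big\}+V_t(r)+\rho\,{\bf 1}_{r=0}.
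\]
This is a time-discrete, inviscid Kardar-Parisi-Zhang equation with a point source and a noise spectrum proportional to $|q|^{-d-2H}$ \cite{Medina}. Since $h(0,t)=P(0,t)$, the quantity $\Delta$ is the excess growth velocity above the source. By (\ref{R1}), the source leaves the velocity unchanged until it almost matches the nonlinear contribution $f$. Beyond that point, (\ref{R2}) shows that the excess velocity sets in with an exponent between $1$ and $1+\eta$. Inserted into the scaling relation of \cite{MN}, eq.\ (\ref{nu}) implies an exponentially small contact exponent, in agreement with (\ref{contact}).

In summary, we have obtained the critical pinning strength and the localization exponent of a directed polymer near the random-field limit, in every dimension and to all orders in $1-\omega$. This supplies a controlled limit of the finite-threshold transition at the opposite end from the $\varepsilon$-expansion. We have not shown that the remaining correction of order $\eta$ is nonzero. The proof also relies on $\omega$ being close to $1$, and so it does not determine $\nu_\perp$ for the $\delta$-correlated medium of \cite{KL}.

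\begin{thebibliography}{99}
\footnotesize

\bibitem{review}
G. Forgacs, R. Lipowsky, and T.M. Nieuwenhuizen, in {\em Phase Transitions and Critical Phenomena}, Vol.\ 14, ed.\ C. Domb and J. Lebowitz (Academic Press, London, 1991).

\bibitem{KPZ}
M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. 56 (1986), 889.

\bibitem{Medina}
E. Medina, T. Hwa, M. Kardar, and Y.-C. Zhang, Phys. Rev. A 39 (1989), 3053.

\bibitem{DEP}
B. Dembin, D. Elboim, and R. Peled, {\em Minimal surfaces in strongly correlated random environments}, preprint (2025).

\bibitem{TL}
L.-H. Tang and I.F. Lyuksyutov, Phys. Rev. Lett. 71 (1993), 2745.

\bibitem{BK}
L. Balents and M. Kardar, Europhys. Lett. 23 (1993), 503.

\bibitem{KL}
H. Kinzelbach and M. L\"assig, {\em Depinning in a random medium}, cond-mat/9405088; see also M. L\"assig, cond-mat/9806330. Their coupling $\rho_0$ corresponds to our $-\rho$.

\bibitem{HN}
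T. Hwa and T. Nattermann, {\em Disorder-induced depinning transition}, cond-mat/9404031.

\bibitem{BSS}
R. Basu, V. Sidoravicius, and A. Sly, arXiv:1408.3464.

\bibitem{SSZ}
S. Sarkar, A. Sly, and L. Zhang, arXiv:2109.04563.

\bibitem{AY}
K.S. Alexander and G. Y{\i}ld{\i}r{\i}m, arXiv:1402.6660.

\bibitem{Kardar}
M. Kardar, Phys. Rev. Lett. 55 (1985), 2235.

\bibitem{MN}
E. McCulloch and A. Nahum, {\em Bayesian tracking of a diffusing target in two and three dimensions}, arXiv:2609.00144.

\bibitem{BM}
A.J. Bray and M.A. Moore, J. Phys. C 18 (1985), L927.

\bibitem{Lacoin}
H. Lacoin, Ann. Appl. Probab. 27 (2017), 917.

\bibitem{KP}
J. Kim and D. Pollard, Ann. Statist. 18 (1990), 191, Lemma 2.6. A continuous Gaussian process on a $\sigma$-compact metric space, all of whose increments have positive variance, almost surely has at most one maximizer. For $\rho>0$ we apply this on the disjoint union of the sets of paths with prescribed contacts.

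\bibitem{DEHP}
B. Dembin, D. Elboim, D. Hadas, and R. Peled, {\em Minimal surfaces in random environment}, preprint (2024).

\bibitem{OPW}
F. Otto, M. Palmieri, and C. Wagner, {\em On minimizing curves in a Brownian potential}, preprint (2025).

\bibitem{Pisier}
G. Pisier, in {\em Probability and Analysis}, Lecture Notes in Mathematics 1206 (Springer, Berlin, 1986), p.\ 167. The constant does not depend on the number of variables, so the inequality extends to the fields $V_u$ by approximation.

\bibitem{CCD}
J.T. Chayes, L. Chayes, and R. Durrett, Probab. Theory Relat. Fields 77 (1988), 307.

\end{thebibliography}
\end{document}
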